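\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Res}{\operatorname{Res}}

\title{Curves of Frobenius algebras and explicit solution of the Eisenhart--St\"ackel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit formula, involving only functions of one variable, for nondegenerate integrable systems whose integrals are quadratic in momenta and whose Killing $(1,1)$-tensors commute. The role of the St\"ackel matrix is played by an arbitrary curve in the variety of commutative Frobenius algebras. The formula gives every real-analytic system near every point, singular or not, and every smooth system near every point at which real eigenvalues do not turn complex. For analytic systems with a chosen initial covector, the curve and the potentials along one geodesic form a complete invariant. As applications, we show that the flat symmetry algebras of Bolsinov, Konyaev and Matveev account for all systems at generic points if and only if the dimension is at most seven, and that nondegeneracy follows from functional independence exactly in Riemannian and Lorentzian signature.
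\end{abstract}

\section{Introduction}

We study collections of $n$ functions on the cotangent bundle of an $n$-dimensional manifold $\M$ of the form
\begin{equation}\label{eq:F}
F_s(x,p)=h_s(p,p)+V_s(x),\qquad s=1,\dots,n,
\end{equation}
where the $h_s$ are symmetric bilinear forms, also viewed as maps $T^*\M\to T\M$. All our statements are local, and smooth means $C^\infty$. We call \eqref{eq:F} a \emph{nondegenerate system} near $x_0\in\M$ if
\begin{itemize}
\item[(i)] the functions $F_s$ Poisson commute;
\item[(ii)] $\det\bigl(\frac{\partial F}{\partial p}\bigr)(x_0,p_0)\ne0$ for some $p_0\in T^*_{x_0}\M$;
\item[(iii)] $h_1$ is nondegenerate, and the Killing tensors $K_s=h_sh_1^{-1}$ commute as operators.
\end{itemize}
The Eisenhart--St\"ackel problem asks for a description of all such systems.

If the $K_s$ are diagonalisable, the answer is classical. St\"ackel \cite{Staeckel} obtained such systems from the relations
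\begin{equation}\label{eq:St}
\sum_s\phi^s_i(u_i)\,F_s=p_i^2+v_i(u_i),\qquad i=1,\dots,n,
\end{equation}
with arbitrary functions $\phi^s_i$, $v_i$ of one variable. By the results of Eisenhart \cite{Eisenhart} and of Kalnins and Miller \cite{KM}, there are no others. Agafonov and Matveev \cite{AM} showed that in this case functional independence can replace (ii).

The non-diagonal case was taken up by Bolsinov, Konyaev and Matveev. In \cite{st} they constructed examples from $\mathrm{gl}$-regular Nijenhuis operators. In \cite[Theorems 5 and 6]{BKM} they proved that the nondegenerate systems with $V_s=0$ are exactly those obtained from a \emph{symmetry algebra} $\Sym$, together with a basis and a conservation law. Here $\Sym$ is an algebra of Nijenhuis operators which are strong symmetries of each other and span a Frobenius algebra at each point. This theorem identifies the underlying geometry, but a symmetry algebra is itself a solution of a nonlinear overdetermined system of PDEs. Its solutions have been described when $\Sym$ is \emph{flat}, that is, has a basis which is constant in some coordinates \cite[Theorem 4]{BKM}, and when it comes from one $\mathrm{gl}$-regular operator \cite{nij3,nij4}. To our knowledge, no analogue of \eqref{eq:St} covering all systems was known.

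Our main result is such a formula. Take any family $A_t$ of Frobenius algebras depending on one parameter, with a basis $e_1,\dots,e_n$, and elements $\phi^1(t),\dots,\phi^n(t),v(t)$ of $A_t$. The formula reads
$$
\sum_sF_s\,\phi^s\equiv P^2+v\pmod{t-u_1e_1-\dots-u_ne_n},
$$
where $P$ depends linearly on the momenta through a residue pairing. Theorem \ref{t1} shows that it always defines a nondegenerate system. Theorem \ref{t3} shows that it gives all analytic systems near all points. It also gives all smooth systems outside a closed nowhere dense set of \emph{transition points}, where the number of non-real eigenvalues jumps. In particular, smooth systems with real eigenvalues are covered at all points, however the eigenvalues collide. By Theorem \ref{t4}, an analytic system is determined by its restriction to one geodesic, and this restriction can be an arbitrary curve in an explicit algebraic variety.

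There are two applications. First, we show that flat symmetry algebras give all systems at generic points for $n\le7$, while for every $n\ge8$ there are polynomial systems whose symmetry algebra is nowhere flat (Theorem \ref{t5}). Second, we show that (ii) follows from functional independence in Riemannian and Lorentzian signature and in no other (Theorem \ref{t6}). This leads to a short list of normal forms in Lorentzian signature.

Two cases are not classified here, and in both the natural extension of Theorem \ref{t3} is false. At a transition point, a smooth system agrees with our formula to any finite order, but need not be given by it (Corollary \ref{c1} and Example \ref{ex:trans}). Systems violating (ii) include a lift of every geodesic flow which is maximally superintegrable with quadratic integrals (Remark \ref{r:super}).

We use several earlier ideas. Lemma \ref{l:chart} is a version of \cite[Theorem 6]{BKM} with potentials. For algebras generated by one element, the relation $t=\sum u_ie_i$ is the device used in \cite[Theorem 1.2]{nij3} to describe analytic $\mathrm{gl}$-regular Nijenhuis operators. The interpretation of separated variables as points of a Hilbert scheme is well known, see \cite{GNR}. The charts of Section \ref{s4} are related to Magri's Lenard complexes \cite{Magri}, and the link with systems of hydrodynamic type is known from the diagonal case \cite{FF}. Treating the relations of an algebra as an ideal preserved by a flow is in the spirit of \cite{KoMa}.

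The paper is organized as follows:
\begin{itemize}
\item Section \ref{s2} introduces curves of Frobenius algebras and the residue pairing.
\item Section \ref{s3} constructs an integrable system from such a curve.
\item Section \ref{s4} is the core of the proof. It gives a normal form for multiplications of $1$-forms under which all products of the coordinate differentials are closed.
\item Section \ref{s5} deduces the classification and describes the invariants.
\item Sections \ref{s6} and \ref{s7} contain the two applications.
\end{itemize}

\section{Curves of Frobenius algebras and their residues}\label{s2}

Pointwise, all our algebras are real, finite-dimensional, commutative, associative and unital. A \emph{Frobenius functional} on an algebra is a linear function $\lambda$ such that the form $\lambda(ab)$ is nondegenerate. An algebra has \emph{real spectrum} if all its multiplication operators have only real eigenvalues.

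A \emph{curve of Frobenius algebras} is a family $A_t$ of algebra structures on $\R^n=\Span(e_1,\dots,e_n)$ with Frobenius functionals $\lambda_t$, defined for $t$ near $0$. It is \emph{analytic} if it depends analytically on $t$. It is \emph{hyperbolic} if it depends smoothly on $t$ and every $A_t$ has real spectrum. It is \emph{admissible} if it is the direct sum of a hyperbolic and an analytic curve, either of which may be zero. For a direct sum, the constructions of this section are performed in each summand separately.

Let $\A$ be the algebra of \emph{sections} $f(t)=\sum f_i(t)e_i\in A_t$, smooth in the hyperbolic case and analytic in the analytic case. We work with germs at $t=0$. They are represented on a small interval $|t|<\delta$, or holomorphically on a small disc, and the vector $u\in\R^n$ below is taken small compared with $\delta$. Put
$$
U=\sum_i u_ie_i,\qquad B_u=\A/(t-U)\A,\qquad \Delta(t,u)=\det(t-U),
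$$
where the determinant is that of multiplication in $A_t$. Thus $\Delta(t,0)=t^n$. For $f\in\A$ define
\begin{equation}\label{eq:res}
\langle f\rangle_u=\Res\,\lambda_t\bigl(f\,(t-U)^{-1}\bigr)\,\ddd t,\qquad \omega_f=\sum_i\langle fe_i\rangle_u\,\ddd u_i .
\end{equation}
Here $\Res$ is the sum of the residues at the zeros of $\Delta(\cdot,u)$. In the hyperbolic case they are read off from formal Laurent series. In the analytic case, expanding $(t-U)^{-1}$ gives
\begin{equation}\label{eq:series}
\langle f\rangle_u=\sum_{k\ge0}\frac1{k!}\,\frac{\ddd^k}{\ddd t^k}\Big|_{t=0}\lambda_t\bigl(fU^k\bigr).
\end{equation}

We will use the Malgrange--Mather division theorem \cite{Mather}: if $g(t,y)$ is smooth and $\Pi(t,y)$ is a monic polynomial in $t$ with smooth coefficients, then $g=Q\Pi+R$, where $Q$ is smooth and $R$ is a polynomial in $t$ with smooth coefficients.

\begin{Lemma}\label{l:res}
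For an analytic or hyperbolic curve and small $u$, the following holds.
\begin{enumerate}
\item $\Delta(\cdot,u)$ has exactly $n$ zeros near $0$, counted with multiplicity. In the hyperbolic case they are real and $B_u$ has real spectrum.
\item The form $\omega_f$ is closed. It is analytic, respectively smooth, in $u$ and in any parameters on which $f$ so depends.
\item The elements $e_i$ form a basis of $B_u$, and $\langle\,\cdot\,\rangle_u$ is a Frobenius functional on $B_u$. Hence $f\mapsto\omega_f(u)$ is a linear isomorphism $B_u\to T^*_u\R^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the analytic case the first statement is Rouch\'e's theorem, and $\Res$ is an integral over a fixed circle.

In the hyperbolic case, Malgrange's preparation theorem gives $\Delta=q\Pi$, where $q\ne0$ and $\Pi$ is a monic polynomial of degree $n$ in $t$. Let $\mu_1(t,u)\le\dots\le\mu_n(t,u)$ be the eigenvalues of $U$ in $A_t$. They are continuous and vanish at $u=0$, so each function $t-\mu_j(t,u)$ has a real zero near $0$. Suppose that exactly $m$ of these functions vanish at $t_0$. The sum of $(\mu_j-t_0)^2$ over the corresponding indices is smooth in $t$ near $t_0$, being the trace of a contour integral of the resolvent. It is nonnegative and vanishes at $t_0$, so it is $O(|t-t_0|^2)$. Hence $\Delta=\prod_j(t-\mu_j)=O(|t-t_0|^m)$. It follows that all $n$ roots of $\Pi$ are real. The algebra $B_u$ is a quotient of $\A/\Delta\A$, which is a sum of nilpotent extensions of the algebras $A_{t_0}$ at these roots. So $B_u$ has real spectrum.

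For a smooth $g$, write $g=Q\Pi^k+R$. Then $\Res\, g\,\Pi^{-k}\ddd t=\frac1{2\pi\ii}\oint R\,\Pi^{-k}\ddd t$. Therefore, in both cases, $\Res$ is regular in the parameters and commutes with differentiation in them. The expression
$$
\frac{\partial}{\partial u_j}\langle fe_i\rangle_u=\Res\,\lambda_t\bigl(fe_ie_j(t-U)^{-2}\bigr)\,\ddd t
$$
is symmetric in $i,j$, which proves the second statement.

The Smith normal form of $t-U$ at each zero of $\Delta$ shows that $\dim B_u$ equals the number of zeros, that is, $n$. The functional $\langle\,\cdot\,\rangle_u$ vanishes on $(t-U)\A$ and so descends to $B_u$. The matrix $\langle e_ie_j\rangle_u$ equals $\lambda_0(e_ie_j)$ at $u=0$, so it is nondegenerate for small $u$. This proves the third statement.
\end{proof}

If the unit of $A_t$ does not depend on $t$, then on the line $U=r\cdot1$, $r\in\R$, we have
\begin{equation}\label{eq:line}
B_u=A_r,\qquad \langle f\rangle_u=\lambda_r\bigl(f(r)\bigr).
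\end{equation}

\begin{Ex}\label{ex:const}
Let $(A_t,\lambda_t)=(A,\lambda)$ be constant. Then $f\mapsto f(U)=\sum f_i(U)e_i$ identifies $B_u$ with $A$, and $\langle f\rangle_u=\lambda(f(U))$. This is the flat situation of \cite[Theorem 4]{BKM}.
\end{Ex}

\section{Construction of integrable systems from curves of Frobenius algebras}\label{s3}

By \emph{St\"ackel data} we mean an admissible curve together with sections $\phi^1,\dots,\phi^n,v\in\A$ such that $\phi^1(0),\dots,\phi^n(0)$ is a basis of $A_0$ and the first coordinate in this basis is a Frobenius functional.

Let $(u,p)$ be canonical coordinates on $T^*\R^n$. Define $P=\sum P_je_j$ and $F_1,\dots,F_n$ by the two linear systems
\begin{equation}\label{eq:main}
\sum_j\langle e_ie_j\rangle_u\,P_j=p_i,\qquad
\sum_s\langle\phi^se_i\rangle_u\,F_s=\bigl\langle(P^2+v)e_i\bigr\rangle_u,\qquad i=1,\dots,n.
\end{equation}
By Lemma \ref{l:res}, they are uniquely solvable for small $u$ and are equivalent to
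\begin{equation}\label{eq:sep}
p=\omega_P(u),\qquad \sum_sF_s\,\phi^s=P^2+v\quad\text{in }B_u .
\end{equation}
For the constant curve $A=\R\oplus\dots\oplus\R$, with $\lambda$ the sum of the coordinates, this is \eqref{eq:St}.

\begin{Theorem}\label{t1}
For any St\"ackel data, the functions $F_s$ defined by \eqref{eq:main} form a nondegenerate system near $u=0$, which is analytic if the data are. The operators $K_s(u)$ span an algebra isomorphic to $B_u$.
\end{Theorem}

\begin{proof}
Let $\theta_s$ be the basis of $B_u^*$ dual to $\phi^s$. Identifying $T^*_u\R^n$ with $B_u$, we have $F_s=\theta_s(P^2)+\theta_s(v)$, so $h_s(P,Q)=\theta_s(PQ)$. By assumption $\theta_1$ is a Frobenius functional for small $u$. Hence $h_1$ is nondegenerate and $\theta_s=\theta_1(\kappa_s\,\cdot\,)$ for a basis $\kappa_s$ of $B_u$. The operator $K_s^*$ is multiplication by $\kappa_s$, which gives (iii) and the last statement. The map $P\mapsto P^2$ has invertible differential at $P=1$, which gives (ii) with $p_0=\omega_1(0)$.

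Define $c^0\in\R^n$ by $\sum c^0_s\phi^s(0)-v(0)=1$. For $(t,c)$ near $(0,c^0)$ the binomial series defines a section
$$
f_c=\sqrt{\textstyle\sum_sc_s\phi^s-v}.
$$
By \eqref{eq:sep}, the graph of $\omega_{f_c}$ lies in the level set $\{F=c\}$. By (ii), these graphs are exactly the level sets near $(0,p_0)$. They are Lagrangian because $\omega_{f_c}$ is closed. Hence $\{F_r,F_s\}=0$ near $(0,p_0)$. The brackets are polynomial in $p$, so they vanish for all $p$.
\end{proof}

\begin{Remark}
The proof also solves the Hamilton--Jacobi equations: a complete integral $W(u,c)$ is given by $\ddd W=\omega_{f_c}$. Geometrically, $\A$ is the ring of functions on a possibly singular and non-reduced curve, and $t=U$ defines a divisor of degree $n$ on it. The separated variables of St\"ackel are the points of this divisor.
\end{Remark}

\section{Multiplications of $1$-forms and their normal form}\label{s4}

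Suppose that the cotangent spaces near $x_0\in\M$ carry algebra structures $\circ$ with unit $\one$, depending smoothly on the point. We say that coordinates $x^1,\dots,x^n$ centred at $x_0$ form a \emph{Lenard chart} if
\begin{itemize}
\item[(L1)] $\one$ is a linear combination of the $\ddd x^i$ with constant coefficients;
\item[(L2)] $\lambda(\beta)=\beta(\partial_1)$ is a Frobenius functional;
\item[(L3)] all products $\ddd x^{i_1}\circ\dots\circ\ddd x^{i_k}$ are closed.
\end{itemize}
A $1$-form $\beta$ is \emph{conserved} if all the forms $\ddd x^i\circ\beta$ are closed. By (L1), $\beta$ is then closed too. Let $\mathcal S$ be the space of germs of conserved forms at $x_0$. In the analytic case we consider only analytic forms. By the \emph{axis} we mean the line $x^2=\dots=x^n=0$.

Let $N(x)$ be the number of non-real eigenvalues, with multiplicity, of multiplication by a generic element of $T^*_x\M$. We call $x_0$ a \emph{transition point} if $N$ is not constant near $x_0$. Since $N$ is lower semicontinuous and bounded, transition points form a closed nowhere dense set.

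\begin{Theorem}\label{t2}
Let $x^1,\dots,x^n$ be a Lenard chart. Assume that $\circ$ is analytic, or that $x_0$ is not a transition point. Then there exist an admissible curve and coordinates $u$ centred at $x_0$ such that
$$
\mathcal S=\{\omega_f\mid f\in\A\},\qquad \omega_f\circ\omega_g=\omega_{fg}.
$$
If $\circ$ is analytic or has real spectrum near $x_0$, one can take $A_t=T^*_{(t,0,\dots,0)}\M$, $e_i=\ddd x^i$ and $\lambda_t=\lambda$, and then $\omega_{e_i}=\ddd x^i$.
\end{Theorem}

\begin{proof}
We start with two lemmas. Define $1$-forms $k_m$ by $\lambda(k_m\circ\beta)=\beta(\partial_m)$, so that $k_1=\one$. Put
$$
D_m\beta=\partial_m\beta-k_m\circ\partial_1\beta,
$$
where $\partial_m$ differentiates the components of $\beta=\sum\beta_i\,\ddd x^i$. Notice that $D_1=0$ and
\begin{equation}\label{eq:div}
\lambda(D_m\beta)=\partial_m\lambda(\beta)-\partial_1\lambda(k_m\circ\beta).
\end{equation}

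\begin{Lemma}\label{l:der}
A form $\beta$ is conserved if and only if $D_m\beta=0$ for all $m$. The operators $D_m$ are commuting derivations of $\circ$. In particular, $\mathcal S$ is an algebra.
\end{Lemma}

\begin{proof}
By (L3), $\ddd(\ddd x^i\circ\beta)=\sum_s\ddd\beta_s\wedge(\ddd x^i\circ\ddd x^s)$. The value of this $2$-form on $\partial_m,\partial_l$ is
$$
\lambda\bigl(\ddd x^i\circ(k_l\circ\partial_m\beta-k_m\circ\partial_l\beta)\bigr)
=\lambda\bigl(\ddd x^i\circ(k_l\circ D_m\beta-k_m\circ D_l\beta)\bigr).
$$
For $l=1$ it equals $\lambda(\ddd x^i\circ D_m\beta)$. Together with (L2), this proves the first statement. In particular, $D_m(\ddd x^i\circ\ddd x^j)=0$. For a function $g$ we have
$$
D_m(g\beta)=g\,D_m\beta+(\partial_mg\,\one-\partial_1g\,k_m)\circ\beta .
$$
Applying this to $\beta\circ\beta'=\sum\beta_i\beta'_j\,\ddd x^i\circ\ddd x^j$ gives the Leibniz rule.

Now apply \eqref{eq:div} to $\beta=k_l\circ\ddd x^i$, for which $\lambda(\beta)=\delta^i_l$. We get
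$$
\lambda(\ddd x^i\circ D_mk_l)=-\partial_1\lambda(k_m\circ k_l\circ\ddd x^i),
$$
so $D_mk_l=D_lk_m$. By the Leibniz rule,
$$
D_mD_l\beta=\partial_m\partial_l\beta-k_m\circ\partial_1\partial_l\beta-k_l\circ\partial_1\partial_m\beta+k_m\circ k_l\circ\partial_1^2\beta-D_mk_l\circ\partial_1\beta,
$$
which is symmetric in $m,l$.
\end{proof}

\begin{Lemma}\label{l:cauchy}
Assume that $\circ$ is analytic, or has real spectrum near $x_0$. Then every analytic, respectively smooth, germ of a section of $T^*\M$ along the axis extends to a unique conserved form. If $\tau\in\mathcal S$ vanishes at $x_0$ and $g$ is an analytic, respectively smooth, function of one variable near $0$, then $g(\tau)\in\mathcal S$.
\end{Lemma}

\begin{proof}
For the first statement, it suffices to prove existence and uniqueness for a single equation $D_m\beta=0$ on the subspace $\{x^{m+1}=\dots=x^n=0\}$, with data on $\{x^m=0\}$. Indeed, we can then extend $\beta$ in $x^2,\dots,x^n$ successively. At the $m$-th step, for $l<m$, the form $D_l\beta$ is annihilated by $D_m$ and has zero data, so it vanishes.

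In the analytic case we apply the Cauchy--Kovalevskaya theorem, and $g(\tau)$ is a convergent series of conserved forms.

In the smooth case the equation is only weakly hyperbolic. We solve it by characteristics in a larger space. For a smooth function $g(x,z)$, $z\in\R^n$, define a $1$-form $[g]$ by substituting $z^i=\ddd x^i$. Namely, in each local summand of $T^*_x\M$ the element $\ddd x^i$ is a real number $z^i_0$ plus a nilpotent, and we substitute into the Taylor series of $g(x,\cdot)$ at $z_0$. The map $g\mapsto[g]$ is a homomorphism, and only $z$ in a fixed ball matter. Write $k_m=\sum k_{mi}\,\ddd x^i$ and consider the vector field
$$
X=\partial_m-\Bigl(\sum_ik_{mi}(x)z^i\Bigr)\partial_1 .
$$
We claim that $[g]$ is smooth and
\begin{equation}\label{eq:DX}
D_m[g]=[Xg].
\end{equation}
This holds when $g$ is polynomial in $z$, since both sides obey the Leibniz rule and agree on functions of $x$ and on the $z^i$. Let $\Pi_i(x,z^i)$ be the characteristic polynomial of multiplication by $\ddd x^i$. Then $[\Pi_i]=0$, and hence $[X\Pi_i]=0$. Dividing by $\Pi_1,\dots,\Pi_n$ in turn, we write $g=R+\sum Q_i\Pi_i$ with $R$ polynomial in $z$. Then $[g]=[R]$ and $[Xg]=[XR]$, which proves the claim. Applying \eqref{eq:DX} to the function $g(\sum\tau_iz^i)$, we obtain $D_mg(\tau)=g'(\tau)\circ D_m\tau$. This gives the second statement.

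For existence, given data $\beta^0$ on a hyperplane $\{x^m=\mathrm{const}\}$, solve the scalar equation $Xg=0$ with $g=\sum\beta^0_iz^i$ on that hyperplane. Then $\beta=[g]$ is a solution by \eqref{eq:DX}. Its support propagates with bounded speed, since $z$ ranges over a ball.

For uniqueness we use Holmgren's argument. Let $D_m\beta=0$ and $\beta=0$ for $x^m=0$. Fix a small $\delta>0$, and let $y$ be small compared with $\delta$. Take any data on $\{x^m=y\}$ supported in $|x^1|<\delta$, and let $\beta'$ be the solution just constructed. It is supported in $|x^1|<2\delta$ for $|x^m|\le|y|$. Since $D_m(\beta\circ\beta')=0$, formula \eqref{eq:div} shows that $\int\lambda(\beta\circ\beta')\,\ddd x^1$ does not depend on $x^m$. So this integral is zero at $x^m=y$. As the data are arbitrary, $\beta=0$ for $x^m=y$, $|x^1|<\delta$.
\end{proof}

Assume first that $\circ$ is analytic or has real spectrum, and take the curve $A_t$ from the statement of the theorem. Let
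$$
\tau=\sum_iu_i(x)\,\ddd x^i
$$
be the conserved form equal to $x^1\one$ on the axis. On the axis, $\partial_1\tau=\one$ by (L1), and so $\partial_m\tau=k_m$. The forms $k_m$ are linearly independent. Hence $u_1,\dots,u_n$ are coordinates centred at $x_0$, in which the axis is the line $U=x^1\cdot1$.

For $f\in\A$ put $\rho(f)=\sum f_i(\tau)\circ\ddd x^i$. This form is conserved and equals $f$ on the axis. By Lemma \ref{l:cauchy}, $\rho:\A\to\mathcal S$ is an isomorphism of algebras. The finitely many identities $\ddd x^i\circ\ddd x^j=\rho(e_ie_j)$ hold in a fixed neighbourhood of $x_0$. So for $x$ in this neighbourhood, $f\mapsto\rho(f)(x)$ is a homomorphism. It annihilates $t-\sum u_i(x)e_i$, and therefore induces an isomorphism of algebras
$$
\rho_x:B_{u(x)}\to T^*_x\M,\qquad e_i\mapsto\ddd x^i .
$$

It remains to prove that $\rho(f)=\omega_f$. Define a $1$-form $\beta$ by
$$
\lambda(\beta\circ b)=\bigl\langle\rho_x^{-1}(b\circ\partial_1\tau)\bigr\rangle_{u(x)}\qquad\text{for all }b\in T^*_x\M .
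$$
Since $\rho_x(\sum_i\partial_mu_i\,e_i)=\partial_m\tau=k_m\circ\partial_1\tau$, we have
$$
\omega_f(\partial_m)=\Bigl\langle f\sum_i\partial_mu_i\,e_i\Bigr\rangle_{u(x)}=\lambda\bigl(\beta\circ\rho(f)\circ k_m\bigr),
$$
that is, $\omega_f=\beta\circ\rho(f)$. In particular, the forms $\beta\circ\ddd x^i=\omega_{e_i}$ are closed by Lemma \ref{l:res}, so $\beta$ is conserved. On the axis $\beta=\one$ by \eqref{eq:line}. By uniqueness, $\beta=\one$ everywhere, as required.

Now let $\circ$ be smooth, and let $x_0$ not be a transition point. Write $\one=\pi'+\pi''$ at $x_0$, where the idempotent $\pi''$ corresponds to the local summands with residue field $\C$. The algebra $\pi''\circ T^*_{x_0}\M$ contains an element $J$ with $J\circ J=-\pi''$. By the implicit function theorem, $\pi'$, $\pi''$ and $J$ extend smoothly with the same relations. Since $N$ is locally constant, the summand $\pi'\circ T^*_x\M$ has real spectrum for all nearby $x$. Applying the derivations $D_m$ to the relations shows that $\pi',\pi'',J\in\mathcal S$.

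Choose frames $\ddd y^a\in\pi'\circ\mathcal S$ and $\ddd w^b\in\pi''\circ\mathcal S$ of the two summands, containing $\pi'$ and $\pi''$ respectively. Then $(y,w)$ are coordinates, which split $\M$ as $\M'\times\M''$. Every element of $\pi'\circ\mathcal S$ is a closed combination of the $\ddd y^a$, so it is a form on $\M'$. Similarly, $\pi''\circ\mathcal S$ consists of forms on $\M''$. Thus $\circ$ is the product of multiplications on $\M'$ and $\M''$. After constant linear changes ensuring (L2), $y$ and $w$ are Lenard charts, and $\mathcal S$ is the sum of their algebras of conserved forms.

The factor $\M'$ has real spectrum. To treat $\M''$, choose its frame in the form $\beta^a$, $J\circ\beta^a$, and define complex coordinates by $\ddd\zeta^a=\beta^a-\ii\,J\circ\beta^a$. For any $\beta\in\pi''\circ\mathcal S$, the form $\beta-\ii\,J\circ\beta$ is a closed combination of the $\ddd\zeta^a$, hence holomorphic. So all conserved forms on $\M''$, and with them the multiplication, are analytic in $w$. Applying the first part of the proof to each factor completes the proof of Theorem \ref{t2}.
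\end{proof}

\section{Classification of nondegenerate systems}\label{s5}

For a nondegenerate system, put $\mathfrak A(x)=\Span\bigl(K_1(x),\dots,K_n(x)\bigr)$. We call $x_0$ a transition point if the number of non-real eigenvalues of a generic element of $\mathfrak A(x)$ is not constant near $x_0$. The next theorem is our main result.

\begin{Theorem}\label{t3}
Let $F_1,\dots,F_n$ be a nondegenerate system near $x_0$. Assume that either
\begin{itemize}
\item[\rm(a)] it is real-analytic, or
\item[\rm(b)] it is smooth and $x_0$ is not a transition point.
\end{itemize}
Then, in suitable coordinates centred at $x_0$, it is given by \eqref{eq:main} for some St\"ackel data. In case {\rm(a)} the coordinates and the data are analytic.
\end{Theorem}

\begin{proof}
We first pass from the system to a Lenard chart, following the method of \cite[Theorem 6]{BKM}.

\begin{Lemma}\label{l:chart}
Let $p_0$ be as in {\rm(ii)}. There exist coordinates $x^s$ centred at $x_0$ such that
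$$
p\circ q=\sum_sh_s(p,q)\,\ddd x^s
$$
makes $T^*_x\M$ an algebra isomorphic to $\mathfrak A(x)$, with $\one(x_0)=p_0$ and $\partial_s=h_s\one$. They form a Lenard chart, and $\nu=\sum V_s\,\ddd x^s$ is conserved.
\end{Lemma}

\begin{proof}
Put $H_s=h_s(p,p)$. The cubic and linear parts of $\{F_r,F_s\}$ vanish separately, so the functions $H_s+\varepsilon V_s$ commute for every $\varepsilon\in\R$. Near $(x_0,p_0)$, the level set $\{H=c\}$, $c=H(x_0,p_0)$, is the graph of a $1$-form $\alpha$. The vector fields $h_s\alpha$ are the projections of the Hamiltonian vector fields of $\frac12H_s$ on this level set. They commute and are independent, so $h_s\alpha=\partial_s$ in suitable coordinates. Then $K_s\partial_1=\partial_s$.

An operator which commutes with all $K_s$ and annihilates $\partial_1$ must be zero. Hence $K_rK_s$ coincides with the element of $\mathfrak A(x)$ taking the same value on $\partial_1$, and $\mathfrak A(x)$ is an algebra. The map $K\mapsto K^*\alpha$ from $\mathfrak A(x)$ to $T^*_x\M$ is bijective, because $h_1K^*\alpha=K\partial_1$. For $K,L\in\mathfrak A(x)$ we have
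$$
h_s(K^*\alpha,L^*\alpha)=\alpha(LK_sK\partial_1)=\bigl((KL)^*\alpha\bigr)(\partial_s).
$$
So this map takes the product of operators to $\circ$, and $\one=\alpha$. Condition (L1) holds since $\alpha=\alpha\circ\alpha=\sum c_s\,\ddd x^s$. Condition (L2) holds since $\lambda(p\circ q)=h_1(p,q)$.

For small $b\in\R^n$ and $\varepsilon$, the level set $\{H+\varepsilon V=c+b\}$ is the graph of the form
$$
\sqrt{\one+\textstyle\sum_sb_s\,\ddd x^s-\varepsilon\nu}.
$$
The level set is Lagrangian, so this form is closed, and so are its Taylor coefficients in $(b,\varepsilon)$. Up to nonzero factors, these are all the monomials in $\ddd x^1,\dots,\ddd x^n,\nu$.
\end{proof}

By Theorem \ref{t2}, we can write $\ddd x^s=\omega_{\phi^s}$ and $\nu=\omega_v$ for some sections of an admissible curve. The identity
$$
\sum_sF_s\,\ddd x^s=p\circ p+\nu
$$
then becomes \eqref{eq:sep}. The elements $\phi^s(0)$ form a basis, and the first coordinate in this basis is a Frobenius functional by (L2). This proves Theorem \ref{t3}.
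\end{proof}

The data can be made unique. A \emph{marked system} is a germ of a nondegenerate system together with a covector $p_0$ as in (ii). Two marked systems are equivalent if they are related by a local diffeomorphism of the base. Put $c_s=h_s(p_0,p_0)$. Let $\gamma(t)$ be the geodesic of $h_1$ with initial velocity $h_1p_0$, and let $p(t)=h_1^{-1}\dot\gamma$. The \emph{characteristic curve} of the marked system is
$$
t\mapsto\bigl(h^{ij}_s(t),\,V_s(\gamma(t))\bigr),
$$
where $h^{ij}_s(t)$ are the components of $h_s$ in the frame $h_1p(t),\dots,h_np(t)$. Let $\mathcal V_c$ be the variety of all $(h^{ij}_s)$ such that $e_ie_j=\sum_s h^{ij}_se_s$ is a commutative associative product with unit $\sum c_se_s$, and $\det(h^{ij}_1)\ne0$.

\begin{Theorem}\label{t4}
For each $c\ne0$, the characteristic curve gives a bijection between equivalence classes of analytic marked systems with this $c$ and germs of analytic curves in $\mathcal V_c\times\R^n$. It also gives a bijection between classes of smooth marked systems whose Killing tensors have real eigenvalues and germs of smooth curves whose algebras have real spectrum.
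\end{Theorem}

\begin{proof}
In the chart of Lemma \ref{l:chart}, $\gamma$ is the axis and the frame is $\partial_1,\dots,\partial_n$. So the characteristic curve lies in $\mathcal V_c\times\R^n$. It defines St\"ackel data: $A_t$ has structure constants $h^{ij}_s(t)$, $\lambda_t$ is the first coordinate, $\phi^s=e_s$, and $v=\sum V_s(\gamma(t))e_s$. By the last statement of Theorem \ref{t2}, the system is given by \eqref{eq:main} with these data, and $p_0=\omega_1(0)$. This proves injectivity.

Conversely, any curve of the indicated type defines such data. Theorem \ref{t1} gives a system, which we mark by $\omega_1(0)$. In the hyperbolic case its eigenvalues are real by Lemma \ref{l:res}. The graph of $\omega_1$ is the level set $\{H=c\}$, and the frame $h_s\omega_1$ is dual to the coframe $\omega_{e_s}$. So the chart of Lemma \ref{l:chart} satisfies $\ddd x^s=\omega_{e_s}$. By \eqref{eq:line}, on the line $U=r\cdot1$ we have $\omega_{e_s}=\lambda(e_s)\,\ddd r=\delta_{s1}\,\ddd r$ and $B_u=A_r$. Thus this line is the axis, $x^1=r$, and the characteristic curve is the given one.
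\end{proof}

\begin{Corollary}\label{c1}
At any point, including a transition point, and for any $k$, a smooth nondegenerate system has, in suitable coordinates, the same $k$-jet as a system \eqref{eq:main} with analytic data.
\end{Corollary}

\begin{proof}
By Artin's theorem \cite{Artin}, a formal solution of a system of analytic equations agrees to any given order with a convergent one. So there is an analytic curve in $\mathcal V_c\times\R^n$ with the same $k$-jet as the characteristic curve. The forms $k_m$ are rational functions of the $h^{ij}_s$. Hence the equations $D_m(\ddd x^i\circ\ddd x^j)=0$ and $D_m\nu=0$ determine the $k$-jet of the system from the $k$-jet of its restriction to the axis.
\end{proof}

The following example shows that transition points cannot be allowed in case (b) of Theorem \ref{t3}.

\begin{Ex}\label{ex:trans}
Take $A_t=\R[\epsilon]/(\epsilon^2+t^2)$ with $e_1=\phi^2=1$, $e_2=\phi^1=\epsilon$, $\lambda(1)=0$ and $\lambda(\epsilon)=1$. For $u_1\ne0$, the algebra $B_u$ is identified with $\C$ by $t\mapsto\zeta=u_1/(1-\ii u_2)$, $\epsilon\mapsto\ii\zeta$. To the analytic system with $v=0$ add the real potentials defined by
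$$
V_2+\ii\zeta V_1=\exp(-\zeta^{-2}).
$$
Since $\operatorname{Re}\zeta^{-2}=(1-u_2^2)/u_1^2$, they extend smoothly to $u_1=0$ and vanish there to infinite order. The resulting functions commute for $u_1\ne0$: the proof of Theorem \ref{t1} applies with $v=\exp(-t^{-2})$, as it uses $v$ only near the zeros $\zeta,\bar\zeta$ of $\Delta$. By continuity we obtain a smooth nondegenerate system near $0$.

The algebra $\mathfrak A(0)=\R[\epsilon]/(\epsilon^2)$ is not a direct sum, so admissible data for this system would be purely analytic or purely hyperbolic. The first is excluded by the potentials, and the second by the non-real eigenvalues.
\end{Ex}

\section{Flat and non-flat symmetry algebras}\label{s6}

In the chart of Lemma \ref{l:chart}, let $M^s$ be the operator dual to multiplication by $\ddd x^s$. The symmetry algebra $\Sym$ of the system consists of the common strong symmetries of $M^1,\dots,M^n$, and its values at $x$ form $\mathfrak A(x)$; see \cite[Sections 4 and 5]{BKM}. We need only the following criterion \cite[Lemma 3.2]{BKM}. Two commuting operators $L,M$ are strong symmetries of each other if there are $n$ independent closed forms $\beta$ for which $L^*\beta$, $M^*\beta$ and $(LM)^*\beta$ are closed.

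\begin{Theorem}\label{t5}
For smooth or analytic nondegenerate systems, the following holds.
\begin{enumerate}
\item $\Sym$ is flat near $x_0$ if and only if the algebras $\mathfrak A(x)$, for $x$ near $x_0$, are all isomorphic. In this case the curve in Theorem \ref{t3} can be taken constant, with any prescribed Frobenius functional.
\item If $n\le7$, then $\Sym$ is flat near every point of an open dense set.
\item For every $n\ge8$ there is a system on $\R^n$ with polynomial coefficients whose symmetry algebra is not flat near any point.
\end{enumerate}
\end{Theorem}

\begin{proof}
A constant basis spans the same algebra at all points, so the condition in the first statement is necessary. Suppose that it holds. Then $x_0$ is not a transition point, and Theorem \ref{t2} applies. The structure constants of each summand of the curve stay in one orbit of the general linear group. Such an orbit is an embedded analytic submanifold, and the orbit map has local analytic sections. Hence $\A$ has a basis $\tilde e_i$, adapted to the summands, with constant structure constants.

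Define coordinates by $\ddd\tilde x^i=\omega_{\tilde e_i}$. The operators dual to multiplication by $\ddd\tilde x^i$ are constant in these coordinates. They belong to $\Sym$ by the criterion above, since $\mathcal S$ is an algebra of closed forms. So $\Sym$ is flat. By a linear change of $\tilde x$ in each factor, we can make $\lambda$ any prescribed Frobenius functional. Applying the last statement of Theorem \ref{t2} to the resulting Lenard charts gives a constant curve.

For the second statement we use the fact that there are only finitely many complex commutative Frobenius (that is, Artinian Gorenstein) algebras of dimension at most $7$ up to isomorphism \cite{CN,Casnati}. The real points of a complex orbit form finitely many real orbits, so there are finitely many real ones too. The orbits are locally closed. Hence $\M$ is a finite union of locally closed sets on which the type of $\mathfrak A(x)$ is constant, and the union of their interiors is dense.

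For the third statement, take the curve with basis $1,\xi_a,\eta_a,\sigma$, $a=1,2,3$, whose nonzero products, apart from those with $1$, are
\begin{equation}\label{eq:cubic}
\xi_a\xi_b=\sum_cf_{abc}(t)\,\eta_c,\qquad \xi_a\eta_a=\sigma .
\end{equation}
Here $f_{abc}$ is symmetric, $f_{aaa}=1$, $f_{123}=t$, and the remaining components vanish. Let $\lambda$ be the coefficient of $\sigma$, let $(\phi^s)=(\sigma,\eta_a,\xi_a,1)$ and $v=0$. Write $U=u+\sum y_a\xi_a+\sum z_a\eta_a+w\sigma$, and denote the momenta by $p_u,p_a,q_a,p_w$.

By \eqref{eq:series}, $\langle\,\cdot\,\rangle$ agrees with $\lambda$ on the basis. In the quotient algebra, $t\eta_c=u\eta_c+y_c\sigma$. Hence, for $\{a,b,c\}=\{1,2,3\}$, we have $\xi_a^2=\eta_a$ and $\xi_a\xi_b=u\eta_c+y_c\sigma$ there. Formula \eqref{eq:main} gives
$$
\begin{aligned}
F_1&=2p_up_w+2(p_1q_1+p_2q_2+p_3q_3)-2(y_1q_2q_3+y_2q_3q_1+y_3q_1q_2),\\
F_{1+a}&=2p_w(p_a-y_bq_c-y_cq_b)+q_a^2+2u\,q_bq_c,\\
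F_{4+a}&=2p_wq_a,\qquad F_8=p_w^2 .
\end{aligned}
$$
These functions form a nondegenerate system at every point of $\R^8$. Let $\mathfrak m$ be the maximal ideal of $\mathfrak A$. The cubing map $\mathfrak m/\mathfrak m^2\to\mathfrak m^3$ defines the plane cubic
$$
Y_1^3+Y_2^3+Y_3^3+6u\,Y_1Y_2Y_3=0 .
$$
Its $j$-invariant is a nonconstant rational function of $u$. So the type of $\mathfrak A$ is nowhere locally constant, and $\Sym$ is nowhere flat. For $n>8$, add $n-8$ coordinates, take the squares of their momenta as $F_9,\dots,F_n$, and add these squares to $F_1$.
\end{proof}

\begin{Remark}
The diagonal part of $\mathcal V_c$ has dimension $n(n-1)$, so St\"ackel systems without potential depend on $n(n-1)$ functions of one variable. In \eqref{eq:cubic} we may instead let $a=1,\dots,m$ and take any symmetric $f_{abc}(t)$. By Theorem \ref{t4}, this gives pairwise inequivalent marked systems in dimension $n=2m+2$ depending on $\binom{m+2}{3}$ functions. So the functional freedom in the non-diagonal problem grows at least cubically in $n$.
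\end{Remark}

\section{The nondegeneracy condition and Lorentzian signature}\label{s7}

We call functions \emph{functionally independent} if their differentials are independent on an open dense subset of $T^*\M$.

\begin{Theorem}\label{t6}
Let the functions \eqref{eq:F} be functionally independent and satisfy {\rm(i)} and {\rm(iii)}, and let $h_1$ have signature $(n_+,n_-)$. If $\min(n_+,n_-)\le1$, then {\rm(ii)} holds on an open dense subset of $\M$. For every signature with $\min(n_+,n_-)\ge2$, there is an example in which $\det\bigl(\frac{\partial F}{\partial p}\bigr)\equiv0$.
\end{Theorem}

\begin{proof}
Let $\min(n_+,n_-)\le1$, and suppose that the determinant vanishes identically over an open subset of $\M$. The covectors $p$ whose $h_1$-orthogonal complement is definite form a nonempty open set. Choose such a point $(x,p)$ at which the $\ddd F_s$ are independent and the rank $r<n$ of $\frac{\partial F}{\partial p}$ is locally constant.

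The level set through $(x,p)$ is Lagrangian, and its projection to $\M$ has constant rank $r$. Locally, its image is an $r$-dimensional submanifold $\mathsf N$, and its vertical tangent vectors form the annihilator of $T\mathsf N$. So its fibre over $x$ is an open piece of the affine space $p+\operatorname{Ann}T_x\mathsf N$. Since $F_1$ is constant on this fibre, $h_1(p,q)=h_1(q,q)=0$ for all $q\in\operatorname{Ann}T_x\mathsf N\ne0$. This contradicts the choice of $p$.

For the other signatures take
$$
F_1=p_1p_3+p_2p_4+\sum_{j\ge5}\pm p_j^2,\quad F_2=p_1^2,\quad F_3=p_2^2,\quad F_4=p_1(x^3p_2-x^4p_1),
$$
and $F_j=p_j^2$ for $j\ge5$. These functions commute and are functionally independent. All products of two of $K_2,K_3,K_4$ vanish, and the $K_j$ with $j\ge5$ are, up to sign, projectors onto the remaining coordinate directions. So (iii) holds. But $F_2,F_3,F_4$ involve only two momenta, and the determinant is zero.
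\end{proof}

\begin{Remark}\label{r:super}
The example is a special case of a general construction. Let $\Gamma^k_{ij}(y)$ be a symmetric connection in dimension $m\ge2$ whose geodesic flow has $2m-1$ independent quadratic integrals $I_s(y,\dot y)$. Take coordinates $(y^i,x_k)$ with momenta $(\eta_i,\xi^k)$, and consider the Patterson--Walker metric \cite{PW}
$$
F_1=\sum\xi^i\eta_i+\sum x_k\Gamma^k_{ij}(y)\,\xi^i\xi^j .
$$
Along its flow, $\dot y=\xi$ and $y(t)$ is a geodesic of $\Gamma$. So $F_1$ and the functions $I_s(y,\xi)$ are $2m$ independent commuting functions. The Killing tensors of the $I_s$ have zero products, so (iii) holds, while (ii) fails. A classification without (ii) would therefore have to include all these superintegrable flows.
\end{Remark}

In Lorentzian signature we obtain a complete list of normal forms at generic points. Put $\Phi=\sum_sF_s\phi^s-v$. In derivatives of $\Phi$, only $\phi^s$ and $v$ are differentiated.

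\begin{Corollary}
Let the smooth functions \eqref{eq:F} be functionally independent and satisfy {\rm(i)} and {\rm(iii)}, with $h_1$ Lorentzian. Near every point of an open dense set, they are given by relations \eqref{eq:St} in some of the coordinates, together with at most one block of one of the following types in the remaining ones.
\begin{enumerate}
\item A complex block with coordinates $u_1,u_2$ and holomorphic $\phi^s$, $v$:
$$
(p_1-\ii p_2)^2=\Phi(u_1+\ii u_2).
$$
\item A null block with coordinates $u,y_1,\dots,y_k,w$, $k\ge0$, where $\phi^s$ and $v$ are smooth functions of $u$ with components indexed by $0,1,\dots,k,*$:
$$
\begin{aligned}
p_w^2&=\Phi_0,\qquad 2p_wp_{y_a}=\Phi_a+y_a\Phi_0',\\
2p_up_w+\sum_ap_{y_a}^2&=\Phi_*+\sum_ay_a\Phi_a'+w\,\Phi_0'+\tfrac12\sum_ay_a^2\,\Phi_0''.
\end{aligned}
$$
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{t6} we may assume (ii). The algebra $T^*_x\M\simeq\mathfrak A(x)$ has the Lorentzian Frobenius form $h_1$, and its local summands are mutually orthogonal. A summand other than $\R$ contains a null vector, so there is at most one such summand.

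If its residue field is $\C$, multiplication by a square root of $-1$ reverses the sign of the form. So the summand has split signature and equals $\C$. Otherwise, let $\mathfrak m$ be its maximal ideal and $\mathfrak m^d\ne0=\mathfrak m^{d+1}$. For $d\ge3$, the ideal $\mathfrak m^{d-1}$ would be isotropic of dimension at least $2$. Hence $d\le2$, and $\mathfrak m^2$ lies in the null line $\mathfrak m^\perp=\R\sigma$. The form is definite on $\mathfrak m/\R\sigma$. After rescaling $\sigma$, the summand has a basis $1,\xi_1,\dots,\xi_k,\sigma$ with $\xi_a\xi_b=\delta_{ab}\sigma$ and $\mathfrak m\sigma=0$.

Thus only finitely many types occur. As in the proof of Theorem \ref{t5}, the type is locally constant on an open dense set, and there the curve can be taken constant. Choose $\lambda$ to be the identity on $\R$, the real part on $\C$, and the coefficient of $\sigma$ on the last algebra. By Example \ref{ex:const}, the relations \eqref{eq:sep} read $P^2=\Phi(U)$. For the null block,
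$$
U=u+\sum_ay_a\xi_a+w\sigma,\qquad P=p_w+\sum_ap_{y_a}\xi_a+p_u\sigma,
$$
and the Taylor expansion of $\Phi$ at $u$ gives the stated formulas.
\end{proof}

The null block with $k=2$ corresponds to the algebra of \cite[Examples 2.2 and 5.1]{BKM}.

\end{document}
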